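\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\Cen{\mathcal{Z}}
\def\Mat{\mathrm{Mat}}
\def\End{\mathrm{End}}
\def\endpf{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\noindent {\LARGE \textbf{The Donald--Flanigan problem for abelian-by-cyclic groups and pencils of equivariant equations}}
\vskip1cm \hfill
\begin{minipage}{13.5cm}
\baselineskip=15pt
{\bf Abstract}

We deform modular group algebras by including their defining relations in a pencil. In this way we prove the Donald--Flanigan conjecture, in the integral form of Gerstenhaber and Schaps, for every finite group that has an abelian normal subgroup with cyclic quotient. This covers all metacyclic groups and all groups of order $p^3$ and $p^4$. We also construct a separable deformation for $SL(2,3)$ in characteristic $2$.
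\end{minipage}

\vskip1.5cm
\centerline{\Large\bf Introduction}
\medskip

The problem of deforming a modular group algebra into a separable algebra was raised in \cite{DF}. Since then it has been treated one family of groups at a time \cite{Sch,ES,Erd,GS96,GS97,GGS,BG,Gin,GA}. We begin with its formulation.

Let $S$ be a commutative ring and $A_0$ an $S$-algebra, free of finite rank. A {\it deformation} of $A_0$ is an associative $S[[t]]$-algebra $A$, free of finite rank, together with an isomorphism $A/tA\cong A_0$. The Donald--Flanigan conjecture says that, for a finite group $G$ and a field $k$ of characteristic $p$, the algebra $kG$ has a deformation which becomes semisimple over an algebraic closure $K$ of $k((t))$. The deformation is called {\it strong} if
\begin{equation}\label{strong}
A\otimes K\cong\bigoplus_{\chi}\Mat_{\chi(1)}(K),
\end{equation}
where $\chi$ runs over the irreducible complex characters of $G$. The most demanding version, stated in \cite{GS97}, asks for a {\it global} solution. This is a single deformation of $\Z G$ that satisfies (\ref{strong}) for $k=\F_p$ and every prime $p$ dividing $|G|$.

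Separable deformations are known for abelian groups \cite{DF}, for groups whose Sylow $p$-subgroup is cyclic \cite{Sch} or normal and abelian \cite{GS96}, for symmetric groups \cite{GS97} and for most reflection groups \cite{GGS}. For non-abelian $p$-groups much less has been done. The dihedral and semidihedral cases are treated in \cite{ES,Erd}. The quaternion group was regarded as a counterexample until it was deformed in \cite{BG}. The generalized quaternion groups followed in \cite{Gin}, and a family of metacyclic $2$-groups in \cite{GA}. The extraspecial group of order $27$ was singled out as an unsolved case in \cite{GS97}, and $SL(2,3)$ was proposed as a possible counterexample in \cite{talk}.

Our main result is the following.

\medskip
{\bf Theorem 1.} {\it Let $G$ be a finite group having an abelian normal subgroup with cyclic quotient. Then $\Z G$ has a deformation over $\Z[[t]]$ which satisfies {\rm (\ref{strong})} for $k=\F_p$ and all primes $p$.}
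\medskip

At a single prime the hypothesis can be weakened.

\medskip
{\bf Theorem 2.} {\it Let $G$ have normal subgroups $N\subset H$ such that $N$ is an abelian $p$-group, $|H/N|$ is prime to $p$, and $G/H$ is cyclic. Then $\Z_pG$ has a deformation over $\Z_p[[t]]$ which satisfies {\rm (\ref{strong})} for $k=\F_p$. Hence $kG$ has a strong deformation for every field $k$ of characteristic $p$.}
\medskip

The case $H=G$ contains the theorem of \cite{GS96}. The group $SL(2,3)$ at $p=2$ is not covered by Theorem 2, and we treat it separately.

\medskip
{\bf Theorem 3.} {\it The group algebra of $SL(2,3)$ has a strong deformation over every field of characteristic $2$.}

\medskip
{\bf Corollary.} {\it Strong deformations exist, over every field of positive characteristic, for all metacyclic groups, all groups whose order divides the fourth power of a prime, and all groups of order less than $32$.}
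\medskip

The method resembles the work of Odesskii and Sokolov \cite{OS} on pencils of associative multiplications whose general member is a sum of matrix algebras. Their pencils of type $\tilde A$ are built from two matrices with $X^n=1$ and $XY=\varepsilon YX$. The isomorphism with the semisimple algebra is expressed through the roots of an equation which is linear in the parameter of the pencil and invariant under a cyclic group. Our scheme is similar. We take a commutative algebra with a finite symmetry group, include its defining equations in an invariant pencil, and obtain matrix blocks from the orbits of the roots. In our setting the root of unity $\varepsilon$ becomes a unipotent element, and one equation becomes a system. Also, it is the relations, and not the structure constants, that are deformed linearly.

For this scheme to work, the symmetry group must permute the equations in the same way as it permutes the unknowns. We obtain such systems from resolutions by permutation lattices, using \cite{CTS,EM,Con}. For cyclic groups, permutation resolutions of length one go back to \cite{Arn}. Our last step, in which a central skew polynomial is perturbed, is a general form of the procedure used in \cite{BG,Gin,GA}.

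Section 1 shows the pencil explicitly for the Heisenberg group of order $p^3$. Theorem 2 is proved in Sections 2 and 3, Theorem 1 in Section 4, and Theorem 3 and the Corollary in Section 5.

From now on $\O=\Z_p[[t]]$, and $K$ is an algebraic closure of $\F_p((t))$. For an algebra $A$ over $\O$ or over $\F_p[[t]]$ we write $\bar A=A\otimes K$.

\section{A pencil for the group of order $p^3$.}

This section is an illustration and is not used later. Let $p$ be odd and let $P$ be generated by elements $x,y,z$ of order $p$, with $z$ central and $xyx^{-1}=zy$. Put $y_j=x^jyx^{-j}$. The abelian subgroup $\langle y,z\rangle$ is defined by the case $t=0$ of the system
\begin{equation}\label{heis}
y_{j+1}=z\,y_j+t\quad (j\in\Z/p),\qquad y_0\,y_1\cdots y_{p-1}=1 .
\end{equation}
There are $p+1$ unknowns and $p+1$ equations. In each of these two sets, $x$ fixes one element and permutes the others cyclically. Let $T$ be the quotient of the ring of power series over $\F_p$ in $t$, $z-1$ and the $y_j-1$ by the relations (\ref{heis}).

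\medskip
{\bf Proposition 1.} {\it The skew group algebra $A=T\rtimes\langle x\rangle$ is a deformation of $\F_pP$, and}
$$
\bar A\cong K[x,y]/(x^p-1,\,y^p-1)\ \oplus\ \Mat_p\big(K[z]/(z-1)^{p-1}\big).
$$

{\bf Proof.} Put $y=y_0$ and $w=(z-1)y+t$. Then $y_j=y+(1+z+\dots+z^{j-1})w$, and the first $p$ equations reduce to $(z-1)^{p-1}w=0$. At $t=0$ the system becomes $z^p=y^p=1$. So $T$ is a complete intersection, free of rank $p^2$ over $\F_p[[t]]$.

In $\bar T$ the elements $w$ and $z-1$ generate the unit ideal, so $\bar T$ is a product of two factors. On the factor $w=0$ we have $z=1-t/y$ and $y^p=1$, and $x$ acts trivially. The other factor is free of rank $p$ over $S=K[z]/(z-1)^{p-1}$. Modulo $z-1$ it is given by $y^p-t^{p-1}y=1$. This equation has $p$ simple roots, which $x$ permutes cyclically. Hence the second factor is $S^p$, and it contributes $\Mat_p(S)$ to $\bar A$. \endpf

{\bf Remark.} The matrix sizes $1$ and $p$ already occur here with the correct multiplicities $p^2$ and $p-1$, if multiplicity is measured by the dimension of the centre. To remove the remaining nilpotents we shall move the equations (\ref{heis}) in a general direction, and then perturb the relation $x^p=1$.

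\section{Pencils of equivariant equations. Case of an abelian normal subgroup.}

Let a finite group $C$ act on a finite set $\Omega$. It acts on polynomials in variables $u_\omega$, $\omega\in\Omega$, by $gu_\omega=u_{g\omega}$. An {\it equivariant system} is a family of polynomials $\Psi=(\Psi_\omega)_{\omega\in\Omega}$ with $g\Psi_\omega=\Psi_{g\omega}$. Equivariant systems of degree at most $d$ with coefficients in a ring $S$ form a free $S$-module $W_d(S)$. It has a basis of orbit sums which does not depend on $S$.

We view an element of $W_d(K)$ as an equivariant map $K^\Omega\to K^\Omega$. A zero of this map is {\it simple} if the Jacobi matrix is invertible there. The following general position statement holds even when $p$ divides $|C|$.

\medskip
{\bf Proposition 2.} {\it If $d>4|C|^2$, then all systems in some non-empty Zariski open subset of $W_d(K)$ have only simple zeros.}
\medskip

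{\bf Proof.} Put $V=K^\Omega$. Let $a\in V$ be a point with stabilizer $E\subset C$. We claim that the linear map
\begin{equation}\label{jet}
W_d(K)\to V^E\times\End_E(V),\qquad \Psi\mapsto\big(\Psi(a),\,d\Psi(a)\big)
\end{equation}
is surjective.

Choose a polynomial $\ell$ of degree less than $|C|$ which equals $1$ at $a$ and $0$ at the other points of the orbit $Ca$. Put
$$
e=\prod_{h\in E}h\,(2\ell^2-\ell^4).
$$
This polynomial is $E$-invariant. Moreover, $e-1$ vanishes to second order at $a$, and $e$ vanishes to second order at the other points of $Ca$. For $(v,L)\in V^E\times\End_E(V)$ the map $\psi(u)=e(u)\big(v+L(u-a)\big)$ is $E$-equivariant. Hence
$$
\Psi=\sum_{g\in C/E}g\circ\psi\circ g^{-1}
$$
belongs to $W_d(K)$. It satisfies $\Psi(a)=v$ and $d\Psi(a)=L$, which proves the claim.

The determinant is not identically zero on $\End_E(V)$, because this space contains the identity. By the surjectivity of (\ref{jet}), the systems for which $a$ is a non-simple zero therefore form a subset of codimension at least $\dim V^E+1$. The points with stabilizer $E$ form an open subset of $V^E$. So the variety of pairs $(a,\Psi)$, where $a$ has stabilizer $E$ and is a non-simple zero of $\Psi$, has dimension less than $\dim W_d(K)$. There are finitely many subgroups $E$, and the projections of the corresponding varieties are not dense in $W_d(K)$. \endpf

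Let $N$ be a finite abelian $p$-group on which $C$ acts. We call $N$ {\it balanced} if, for some finite $C$-set $\Omega$, there is an exact sequence of $\Z_pC$-modules
\begin{equation}\label{bal}
0\longrightarrow\Z_p\Omega\stackrel{\theta}{\longrightarrow}\Z_p\Omega\stackrel{\pi}{\longrightarrow}N\longrightarrow0 .
\end{equation}

{\bf Proposition 3.} {\it Given {\rm (\ref{bal})}, there is a commutative deformation $T$ of $\Z_pN$ over $\O$ with the following properties.

{\rm (a)} The action of $C$ on $\Z_pN$ lifts to an $\O$-linear action on $T$.

{\rm (b)} There is an equivariant homomorphism $\Z_p\Omega\to T^\times$, $m\mapsto y^m$, such that $y^m$ reduces to $\pi(m)$ modulo $t$.

{\rm (c)} The algebra $\bar T$ is a product of copies of $K$.}
\medskip

{\bf Proof.} If $p^s$ annihilates $N$, then changing $\theta$ modulo $p^{s+1}$ does not change its image, by Nakayama's lemma. A matrix is equivariant when its entries are constant on the orbits of $C$ in $\Omega\times\Omega$. So we may assume that the entries of $\theta$ are non-negative integers.

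The completed group ring of $\Z_p\Omega$ is $R=\Z_p[[u_\omega:\omega\in\Omega]]$. The element $m=\sum m_\omega\,\omega$ corresponds to $y^m=\prod(1+u_\omega)^{m_\omega}$. The polynomials
$$
F_\omega=y^{\theta(\omega)}-1
$$
form an equivariant system $F$, and $R/(F)=\Z_pN$. Fix $d>4|C|^2$ such that $F\in W_d(\Z)$. For $\Phi\in W_d(\O)$ consider the member
\begin{equation}\label{pencil}
F_\omega(u)-t\,\Phi_\omega(u)=0,\qquad \omega\in\Omega,
\end{equation}
of the pencil spanned by $F$ and $\Phi$, and put $T=R[[t]]/(F-t\Phi)$. The group $C$ permutes the equations (\ref{pencil}), so (a) and (b) hold.

The regular local ring $R[[t]]$ has dimension $|\Omega|+2$, and $T/(p,t)=\F_pN$ has finite length. Hence the left-hand sides of (\ref{pencil}), followed by $p$ and $t$, form a regular sequence. By completeness, $T$ is spanned over $\O$ by finitely many monomials in the $u_\omega$. As $p,t$ is a regular sequence on $T$, this module is free. Thus $T$ is a deformation of $\Z_pN$, and $\bar T$ is a quotient of $K[u]/(F-t\Phi)$.

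The ring $\F_p[[t]]$ is infinite, so the reductions modulo $p$ of the systems $F-t\Phi$ are Zariski dense in $W_d(K)$. By Proposition 2 we can choose $\Phi$ so that all zeros of (\ref{pencil}) in $K^\Omega$ are simple. Then $K[u]/(F-t\Phi)$ is a product of copies of $K$, and so is its quotient $\bar T$. \endpf

To produce sequences (\ref{bal}) we use two classical theorems.

\smallskip
{\it Endo--Miyata theorem} \cite{EM}. Let $D$ be a finite cyclic group and $Q$ a $\Z D$-lattice such that $H^1(E,Q)=0$ for all subgroups $E\subset D$. Then $Q$ is a direct summand of a permutation lattice.

\smallskip
{\it Conlon's theorem} \cite{Con}, \cite[\S80]{CR}. Let $C$ be a finite group. Two $\Z_pC$-lattices are isomorphic if their restrictions are isomorphic on every subgroup that has a normal Sylow $p$-subgroup with cyclic quotient. (This is Conlon's induction theorem combined with the Krull--Schmidt theorem.)

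\medskip
{\bf Proposition 4.} {\it Let $C=U\rtimes D$, where $|U|$ is prime to $p$ and $D$ is a cyclic $p$-group. Then every finite abelian $p$-group $N$ with an action of $C$ is balanced. Moreover, for any sequence {\rm (\ref{bal})} the map $H^2(C,\Z_p\Omega)\to H^2(C,N)$ is surjective.}
\medskip

{\bf Proof.} We start with a coflasque resolution, as in \cite{CTS}. For every subgroup $E\subset C$ and every $v\in N^E$, take a copy of $C/E$ and send $gE$ to $gv$. Let $\Omega$ be the disjoint union of these copies. We obtain an exact sequence
$$
0\to Q\to\Z\Omega\to N\to0
$$
in which $(\Z\Omega)^E\to N^E$ is surjective for every $E$. Since $H^1(E,\Z\Omega)=0$, it follows that $H^1(E,Q)=0$ for every $E$.

By the Endo--Miyata theorem, the restriction of $Q$ to $D$ is a summand of a permutation lattice. The index of $D$ is prime to $p$, so $Q_p=Q\otimes\Z_p$ is a summand of the module induced from its restriction to $D$. Hence $Q_p$ is a summand of a permutation $\Z_pC$-lattice. It has the same character as $\Z_p\Omega$, because $N$ is finite.

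Let $E\subset C$ have a normal Sylow $p$-subgroup $E_p$ with cyclic quotient. Then $E=E_p\times(E\cap U)$, and so $E$ is cyclic. Write $\Z_p[E\cap U]$ as a product of unramified extensions $R_i$ of $\Z_p$. The indecomposable summands of permutation $\Z_pE$-lattices are the modules $R_i[E_p/E']$, where $E'\subset E_p$. Their characters are linearly independent, since $E_p$ is cyclic. Therefore $Q_p$ and $\Z_p\Omega$ are isomorphic as $\Z_pE$-lattices. By Conlon's theorem they are isomorphic as $\Z_pC$-lattices. This gives (\ref{bal}).

For any sequence (\ref{bal}), the cokernel of the map on $H^2$ embeds in $H^3(C,\Z_p\Omega)$. By Shapiro's lemma this is a sum of groups $H^3(E,\Z_p)$ with $E\subset C$. Each of them embeds in the corresponding group for a Sylow $p$-subgroup of $E$. The latter vanishes, since this subgroup is cyclic. \endpf

\section{Pencils of equivariant equations. Case of a cyclic quotient.}

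The localization of $\O$ at the prime ideal $(p)$ is a discrete valuation ring with residue field $\F_p((t))$. Enlarging its residue field \cite[Theorem 29.1]{Mat} and completing, we obtain a complete discrete valuation ring $\Lambda\supset\O$. It is flat over $\O$, and $\Lambda/p\Lambda=K$.

Let $B$ be an $\O$-algebra, free of finite rank, with $\bar B\cong\bigoplus\Mat_{d_i}(K)$. Matrix units lift from $\bar B$ to $B\otimes\Lambda$, and by Nakayama's lemma the lifts form a basis. Thus
\begin{equation}\label{lift}
B\otimes\Lambda\cong\bigoplus\Mat_{d_i}(\Lambda).
\end{equation}
For an $\O$-linear automorphism $\sigma$ of $B$, let $B[x;\sigma]$ be the skew polynomial ring with $xb=\sigma(b)x$.

\medskip
{\bf Proposition 5.} {\it Let $B$ be an $\O$-algebra, free of finite rank, such that $\bar B$ is semisimple. Let $n$ be a power of $p$. Suppose that an automorphism $\sigma$ and a unit $c\in B$ satisfy
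$$
\sigma(c)=c,\qquad \sigma^n(b)=c\,b\,c^{-1}\quad (b\in B).
$$
Then there is a central element $r=b_1x+\dots+b_{n-1}x^{n-1}$ of $B[x;\sigma]$ such that
\begin{equation}\label{cyc}
A=B[x;\sigma]\big/\big(c^{-1}x^n-1-t\,r\big)
\end{equation}
is free of finite rank over $\O$ and $\bar A$ is semisimple.}
\medskip

{\bf Proof.} The element $c^{-1}x^n$ is central. For any central $r$ of the stated form, the polynomial in (\ref{cyc}) is central and has an invertible leading coefficient. So $A$ is a free $B$-module with basis $1,x,\dots,x^{n-1}$. The constant term of the polynomial is $-1$, so $x$ is invertible in $A$. Hence $A$ is also the quotient of $B[x^{\pm1};\sigma]$ by the same central element.

We describe this Laurent ring over $\Lambda$. The automorphism $\sigma$ permutes the summands in (\ref{lift}). Consider one orbit, of length $e$, and let $\epsilon$ be the identity element of one of its summands $\Mat_d(\Lambda)$. The number $e$ divides $n$, because $\sigma^n$ is inner. The $e$ idempotents of the orbit are conjugate under powers of $x$. So the corresponding factor of the Laurent ring is the ring of $e\times e$ matrices over
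$$
\epsilon\,(B\otimes\Lambda)[x^{\pm1};\sigma]\,\epsilon=\Mat_d(\Lambda)[x^{\pm e};\sigma^e].
$$
Since $\Lambda$ is local, $\sigma^e$ acts on $\Mat_d(\Lambda)$ as conjugation by a matrix $\gamma$. The last ring is then the ring of Laurent polynomials over $\Mat_d(\Lambda)$ in the central variable $\gamma^{-1}x^e$. Collecting all orbits, we get
\begin{equation}\label{laur}
(B\otimes\Lambda)[x^{\pm1};\sigma]\cong\bigoplus_j\Mat_{e_jd_j}\big(\Lambda[v_j^{\pm1}]\big),
\end{equation}
where $v_j$ is central and homogeneous of degree $e_j$ in $x$. Reduction modulo $p$ gives the same description over $K$. In these terms
$$
c^{-1}x^n=\sum_j\kappa_jv_j^{m_j},\qquad m_j=n/e_j,\qquad \kappa_j\in\Lambda^\times .
$$

For a commutative $\O$-algebra $S$, let $\Cen(S)$ be the module of central elements of $(B\otimes S)[x;\sigma]$ that involve only the powers $x,\dots,x^{n-1}$. It is the kernel of a linear map between free modules of finite rank. By flatness, $\Cen(\Lambda)=\Cen(\O)\otimes\Lambda$. By (\ref{laur}), both $\Cen(\Lambda)$ and $\Cen(K)$ have the basis $v_j^i$, $1\le i<m_j$. Hence the image of $\Cen(\O)$ spans $\Cen(K)$. This image is a module over the infinite ring $\F_p[[t]]$, so it is Zariski dense in $\Cen(K)$.

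If $r\in\Cen(\O)$ has the image $\sum_j r_j(v_j)$ in $\Cen(K)$, then
$$
\bar A\cong\bigoplus_j\Mat_{e_jd_j}\big(K[v]/(f_j)\big),\qquad f_j(v)=\kappa_jv^{m_j}-1-t\,r_j(v).
$$
The condition that all $f_j$ have simple roots defines a Zariski open subset of $\Cen(K)$. This subset is non-empty. Indeed, there is no condition when $m_j=1$. When $m_j>1$, the number $m_j$ is divisible by $p$, and the choice $r_j(v)=v$ gives $f_j'=-t\ne0$. By density, some $r\in\Cen(\O)$ lands in this subset, and then $\bar A$ is semisimple. \endpf

Since we work over $\O$, the sizes of the blocks need not be computed.

\medskip
{\bf Proposition 6.} {\it Let $A$ be a deformation of $\Z_pG$ over $\O$. If $\bar A$ is semisimple, then {\rm (\ref{strong})} holds.}
\medskip

{\bf Proof.} The algebra $A\otimes_\O\Q_p[[t]]$ is a deformation of the separable algebra $\Q_pG$. It is therefore trivial \cite{Ger}, and $A\otimes\Q_p((t))\cong\Q_p((t))G$. Choose an algebraically closed field $L$ into which $\Q_p((t))$ and $\Lambda$ both embed as $\O$-algebras. Then $A\otimes L\cong LG$. On the other hand, by (\ref{lift}) the blocks of $A\otimes L$ have the same sizes as those of $\bar A$. \endpf

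{\bf Proof of Theorem 2.} Enlarging $H$, we may assume that $G/H$ is a $p$-group. Then $C=G/N$ has the form $U\rtimes D$, where $U=H/N$ and $D$ is a cyclic $p$-group. Let $\delta$ be a generator of $D$ and $n=|D|$.

By Proposition 4 there are a sequence (\ref{bal}) and a normalized $2$-cocycle
$$
\alpha:C\times C\to\Z_p\Omega
$$
such that $\pi\circ\alpha$ defines the extension $1\to N\to G\to C\to1$. Take $T$ from Proposition 3 and form the crossed product
$$
A'=\bigoplus_{g\in C}T\,e_g,\qquad e_g\,f=g(f)\,e_g\quad(f\in T),\qquad e_g\,e_h=y^{\alpha(g,h)}\,e_{gh}.
$$
It is associative by the cocycle identity, and $A'/tA'=\Z_pG$.

Put $B=\bigoplus_{g\in U}Te_g$. The algebra $\bar B$ is a crossed product of the semisimple algebra $\bar T$ with a group of order prime to $p$. By Maschke's theorem for crossed products it is semisimple. Conjugation by $e_\delta$ induces an automorphism $\sigma$ of $B$, and $c=e_\delta^n$ is a unit of $T$. These data satisfy the hypotheses of Proposition 5, and
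$$
A'=B[x;\sigma]/(c^{-1}x^n-1).
$$

Let $A$ be the algebra (\ref{cyc}). Then $A/tA=A'/tA'=\Z_pG$, and $\bar A$ is semisimple. By Proposition 6 it satisfies (\ref{strong}). For a field $k$ of characteristic $p$, the algebra $A\otimes_\O k[[t]]$ is a strong deformation of $kG$. \endpf

\section{Deformations over the integers.}

The deformations constructed at different primes can always be glued.

\medskip
{\bf Proposition 7.} {\it Let $G$ be a finite group. Suppose that a deformation $A_p$ of $\Z_pG$ is given for each prime $p$ dividing $|G|$. Then there is a deformation $A$ of $\Z G$ such that $A\otimes\Z_p[[t]]\cong A_p$ for all these $p$.}
\medskip

{\bf Proof.} The Hochschild cohomology group $HH^j(\Z G)$ is the cohomology of $G$ with coefficients in $\Z G$ under conjugation. For $j>0$ it is finite and annihilated by $|G|$. Hochschild cochains form free $\Z$-modules of finite rank, so $HH^j(\Z_pG)=HH^j(\Z G)\otimes\Z_p$. Consequently
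\begin{equation}\label{loc}
HH^j(\Z G)\cong\bigoplus_{p\,\mid\,|G|}HH^j(\Z_pG),\qquad j>0 .
\end{equation}

Write the product of $A_p$ as $\mu^{(p)}=\sum t^i\mu_i^{(p)}$ on the module $(\Z_pG)[[t]]$, where $\mu_0^{(p)}$ is the group multiplication. Suppose that, for some $s\ge1$, the coefficients $\mu_i^{(p)}$ with $i<s$ are defined over $\Z$ and do not depend on $p$. Denote them by $\mu_i$.

The obstruction to extending $\sum_{i<s}t^i\mu_i$ to an associative product modulo $t^{s+1}$ is a class in $HH^3(\Z G)$ \cite{Ger}. It vanishes over each $\Z_p$, so it vanishes by (\ref{loc}). Let $\mu_s$ be an integral cochain giving such an extension. Each difference $\mu_s^{(p)}-\mu_s$ is a $2$-cocycle. By (\ref{loc}) we can add an integral cocycle to $\mu_s$ so that all these differences become coboundaries:
$$
\big(\mu_s^{(p)}-\mu_s\big)(X,Y)=R_p(X)\,Y+X\,R_p(Y)-R_p(XY),
$$
where $R_p$ is a linear operator on $\Z_pG$. Put $S=1+t^sR_p$ and replace $\mu^{(p)}(X,Y)$ by $S\,\mu^{(p)}(S^{-1}X,S^{-1}Y)$. The coefficients of order less than $s$ do not change, and the coefficient of $t^s$ becomes $\mu_s$.

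We continue by induction on $s$. For each $p$ the successive operators $S$ have a $t$-adically convergent product. So $\sum t^i\mu_i$ is an associative product over $\Z[[t]]$ which is equivalent to $\mu^{(p)}$ over $\Z_p[[t]]$. \endpf

{\bf Proof of Theorem 1.} Let $H$ be an abelian normal subgroup with $G/H$ cyclic. For each prime $p$ dividing $|G|$, apply Theorem 2 with $N$ the Sylow $p$-subgroup of $H$. Then glue the resulting deformations by Proposition 7. If $p$ does not divide $|G|$, the algebra $\F_pG$ is separable. Its deformations are trivial, and (\ref{strong}) is automatic. \endpf

\section{A pencil for the group $SL(2,3)$.}

In this section $p=2$. Write the quaternion group as $Q_8=\langle g_1,g_2,g_3\rangle$, where $g_i^2=z$ and $g_ig_{i+1}=g_{i+2}$, with indices modulo $3$. Then $SL(2,3)=Q_8\rtimes\langle\tau\rangle$, where $\tau(g_i)=g_{i+1}$. Let $\rho\in\F_4$ be a primitive cube root of unity, and put
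$$
x=g_1+\rho g_2+\rho^2g_3,\qquad y=g_1+\rho^2g_2+\rho g_3,\qquad s=g_1+g_2+g_3 .
$$
The elements $x,y$ form a basis of the radical of $\F_4Q_8$ modulo its square, so they generate this algebra. We have $\tau(x)=\rho^2x$ and $\tau(y)=\rho y$. Direct multiplication gives
$$
x^2=(1+z)\,y,\qquad xy=z+(\rho^2+\rho z)\,s,\qquad ys=(\rho^2+\rho z)\,y .
$$
Since $(\rho^2+\rho z)^2=1$, we get $yxy=x^2$. The Frobenius automorphism of $\F_4$ interchanges $x$ and $y$, so also $xyx=y^2$. These relations go back to Dade \cite{Dade}. We include them in the pencil
\begin{equation}\label{quat}
x^2=yxy+t\,y,\qquad y^2=xyx+t\,x .
\end{equation}
Let $B$ be the quotient of the ring of non-commutative power series in $x,y$ over $\F_4[[t]]$ by the closed ideal generated by the relations (\ref{quat}).

\medskip
{\bf Proposition 8.} {\it The algebra $B$ is a deformation of $\F_4Q_8$, and $\bar B\cong K^4\oplus\Mat_2(K)$.}
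\medskip

{\bf Proof.} In $B/tB$ we have $x^2y=yxy^2=y(x^2y)x$. Iterating and using completeness, we find $x^2y=0$. Hence
$$
xyxy=x^3=yxyx,\qquad xyxyx=x^4=x^2yxy=0,
$$
and by symmetry $yxyxy=0$. A word containing $x^2$ or $y^2$ is equal to a longer word. So $B/tB$ is spanned by
$$
1,\quad x,\quad y,\quad xy,\quad yx,\quad xyx,\quad yxy,\quad xyxy .
$$
It maps onto $\F_4Q_8$, and therefore equals $\F_4Q_8$. By completeness, these eight words span $B$ over $\F_4[[t]]$.

For each cube root of unity $\zeta$, let $\xi_\zeta$ be the solution in $t\,\F_4[[t]]$ of $\xi=\zeta^2\xi^2+\zeta t$. It is non-zero. The relations (\ref{quat}) have the scalar solutions
$$
(x,y)=(0,0),\qquad (x,y)=(\xi_\zeta,\,\zeta\xi_\zeta),
$$
and the matrix solution
$$
x=\begin{pmatrix}0&\sqrt t\\0&0\end{pmatrix},\qquad
y=\begin{pmatrix}0&0\\ \sqrt t&0\end{pmatrix}.
$$
All entries have positive valuation, so these solutions define representations of $B$. Over $K$ they are irreducible and pairwise non-isomorphic. Hence $\bar B$ maps onto the $8$-dimensional algebra $K^4\oplus\Mat_2(K)$. Since $B$ is spanned by eight elements, it is free of rank $8$ and this map is an isomorphism. \endpf

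{\bf Proof of Theorem 3.} The substitution $x\mapsto\rho^2x$, $y\mapsto\rho y$ preserves (\ref{quat}), so $\tau$ acts on $B$. Thus $A=B\rtimes\langle\tau\rangle$ is a deformation of $\F_4SL(2,3)$. The automorphism $\tau$ fixes the zero solution and the two-dimensional representation, and permutes the other three scalar solutions cyclically. Therefore
$$
\bar A\cong K^3\oplus\Mat_2(K)^3\oplus\Mat_3(K),
$$
which is (\ref{strong}) for $SL(2,3)$.

The semilinear involution $\rho\mapsto\rho^2$, $x\leftrightarrow y$, $t\mapsto t$ preserves (\ref{quat}) and commutes with $\tau$. Modulo $t$ it is the Frobenius action on the coefficients of the group algebra. By Galois descent its fixed ring in $A$ is a strong deformation of $\F_2SL(2,3)$. It remains to extend scalars. \endpf

{\bf Proof of the Corollary.} Theorem 1 applies to metacyclic groups. It also applies to a group whose order divides $q^4$, with $q$ prime, since such a group has an abelian normal subgroup of index at most $q$. The list of groups of order less than $32$ shows that all of them, except $S_4$ and $SL(2,3)$, have an abelian normal subgroup with cyclic quotient. The group $S_4$ is covered by \cite{GS97}. For $SL(2,3)$, use Theorem 3 when $p=2$, and Theorem 2 with $N=1$, $H=Q_8$ when $p=3$. For the other primes the trivial deformation is strong. \endpf

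\section{Conclusion.}

We have solved the Donald--Flanigan problem, in its global form, for all finite abelian-by-cyclic groups, and have shown that $SL(2,3)$ is not a counterexample. No claim is made for arbitrary finite groups.

Propositions 2 and 3 hold for every finite group $C$. The restriction on $G/N$ is used in three places: to make $N$ balanced, to lift the cocycle of the extension, and to perturb a single relation in Proposition 5. It would be interesting to describe the balanced modules over non-cyclic groups. A natural next case is that of groups with an abelian normal subgroup whose quotient has cyclic Sylow $p$-subgroups but no normal $p$-complement. There the two lattices in the proof of Proposition 4 still have the same character, but they need not be isomorphic.

\end{document}
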